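# Parametrized operads are equivariant operads: comparison and rectification for compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a compact Lie group. We prove that the operadic nerve identifies the homotopy theory of topological $G$-operads with the ∞-category of $G$-∞-operads. For finite $G$, this is the equivalence that Bonventre predicted between the theories of Bonventre–Pereira and Nardin–Shah. We also prove that, for every one-coloured topological $G$-operad $O$, strict $O$-algebras in orthogonal $G$-spectra model the algebras over the nerve of $O$ in genuine $G$-spectra. This rectifies $N_\infty$-ring spectra and $\mathbb E_V$-ring spectra. It also identifies commutative orthogonal ring $G$-spectra with normed algebras for all compact Lie groups.

## 1. Introduction

Shah's paper [Sh] lays the foundations for parametrized ∞-operads [NS], which are meant to describe equivariant multiplicative structures with norms. Such structures already had a definition. They are actions of topological $G$-operads, such as the little $V$-disks operads or the $N_\infty$-operads of [BlH], on $G$-spaces and orthogonal $G$-spectra. The basic question is whether the two theories agree, both for operads and for algebras. We prove that they do.

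### Previous results

For the trivial group, the comparison of operads follows from [CM, Ba2, CHH] or from [HiM]. Rectification of algebras is due to Pavlov and Scholbach [PS]. For finite groups, the following was known.

* Bonventre and Pereira developed the homotopy theory of simplicial $G$-operads and proved it equivalent to that of equivariant dendroidal sets [BP1, BP2]. See also [GW].
* Bonventre [Bo] constructed a nerve functor to $G$-∞-operads and stated the expectation that it is an equivalence of homotopy theories.
* Stewart [St] proved that the derived nerve is conservative, and that it is an equivalence on operads with discrete spaces of operations.
* Marc [Ma1, Ma2] rectified algebras in $G$-spaces over $N_\infty$-operads.
* Lenz, Linskens and Pützstück [LLP] rectified algebras in $G$-spectra over the commutative operad.

Other ∞-categorical descriptions of $G$-∞-operads are given in [BHS, BLR]. Both the comparison of operads and the general rectification problem are recorded as open in [Ma2].

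### Results

Let $G$ be any compact Lie group. Write $\mathrm{TOp}$ for the category of coloured topological $G$-operads and $\mathrm{Op}_G$ for the ∞-category of $G$-∞-operads. Definitions are in §§3–4.

**Theorem A.** *The nerve $N\colon \mathrm{TOp}\to \mathrm{Op}_G$ exhibits $\mathrm{Op}_G$ as the localization of $\mathrm{TOp}$ at the Dwyer–Kan equivalences. For each colour space $C$, it also induces an equivalence*
$$\mathrm{TOp}_C[\text{graph equivalences}^{-1}]\simeq \mathrm{Op}_{G,C}$$
*between the versions with fixed colours.*

Let $\underline{\mathrm{Sp}}$ be the $G$-symmetric monoidal ∞-category of genuine equivariant spectra, with the derived Hill–Hopkins–Ravenel norms along finite-index inclusions (§7).

**Theorem B.** *For every one-coloured topological $G$-operad $O$ there is an equivalence*
$$\{O\text{-algebras in orthogonal }G\text{-spectra}\}[\text{stable equivalences}^{-1}]\ \simeq\ \mathrm{Alg}_{NO}(\underline{\mathrm{Sp}}).$$
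*It is natural in $O$ and compatible with the forgetful functors. The same holds for algebras in $G$-spaces, provided each $O(n)$ has the equivariant homotopy type of a $\Sigma_n$-free $G\times\Sigma_n$-CW complex.*

For spectra, $O$ is not assumed to be cofibrant or $\Sigma$-free.

**Corollary C.**

1. *For finite $G$, simplicial $G$-operads, equivariant dendroidal sets, and the $G$-∞-operads of Nardin–Shah have equivalent homotopy theories.*
2. *For every compact Lie group $G$, commutative orthogonal ring $G$-spectra model normed algebras in $\underline{\mathrm{Sp}}$.*
3. *The point-set and parametrized homotopy theories of $N_\infty$-ring spectra agree. So do those of $\mathbb E_V$-ring spectra, for every representation $V$.*

For positive-dimensional $G$, Hilman, Juran and Stewart [HJS] have constructed finite-index norms by a universal property. We use the derived point-set norms throughout and do not compare the two constructions.

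### Method

The main step is Theorem 5.1: the nerve of a free topological $G$-operad is a free $G$-∞-operad. To prove it, we regard an operad over the span category as a Lawvere theory, as Haugseng does for the trivial group [Hau]. Its universal property can then be tested on algebras in $G$-spaces, where it follows by induction on the height of trees. Monadicity arguments reduce both main theorems to this free case.

Comparing operads through their algebras is also the strategy of [HiM]. The point-set arguments in §7 adapt those of [MM] and [HHR, Appendix B].

## 2. Preliminaries

Subgroups are closed, and topological spaces are compactly generated weak Hausdorff. We write $\mathcal S$ for the ∞-category of spaces and $\mathcal S_G$ for that of $G$-spaces. By Elmendorf's theorem, $\mathcal S_G$ is the ∞-category of presheaves on the orbit category. A *realization* in an ∞-category is a colimit over $\Delta^{op}$. We enlarge the universe when handling large categories.

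A *graph subgroup* of $G\times\Sigma_n$ is the graph of a continuous homomorphism $H\to\Sigma_n$ with $H\le G$. A *graph equivalence* is a $G\times\Sigma_n$-map that is a weak equivalence on the fixed points of all graph subgroups.

We use the following standard facts.

**(T) Transformation groups.** Let $L$ be a compact Lie group, $D$ a disjoint union of $L$-orbits, and $A\to D$ an $L$-map. Then $A^\Gamma\to D^\Gamma$ is a Serre fibration for each $\Gamma\le L$. Indeed, the centralizer of $\Gamma$ acts on both spaces. Its orbits in $D^\Gamma$ are open, because $(\mathfrak l/\mathfrak k)^\Gamma=\mathfrak l^\Gamma/\mathfrak k^\Gamma$ for $\Gamma\le K\le L$. So the map is locally trivial.

We also use that compact smooth $L$-manifolds are $L$-CW complexes [Il].

**(H) Homotopy colimits.** Diagrams in the localization of a model category can be strictified, homotopy colimits compute colimits, and Quillen adjunctions induce adjunctions [Ci, §§7.5, 7.9]. In a topological model category, the degeneracies of a Reedy cofibrant simplicial object are cofibrations, and its geometric realization is its homotopy colimit. The latter also holds for a *good* simplicial space, meaning one whose degeneracies are closed Hurewicz cofibrations [Se, Appendix A].

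**(M) Monads.** A conservative right adjoint $U$ is monadic if $U$-split simplicial objects have colimits and $U$ preserves them [HA, 4.7.3.5]. Monads on $\mathcal C$ are contravariantly equivalent to monadic ∞-categories over $\mathcal C$ [HeM, §3]. In particular, a functor over $\mathcal C$ between monadic ∞-categories is an equivalence if it preserves free objects.

**(F) Filtrations.** Let $\square$ denote the pushout product in a cocomplete closed symmetric monoidal category. We say that a map is *built from* a class of maps if it is a transfinite composite of their pushouts.

* **(F1)** For composable maps $f$ and $g$, the map $(gf)^{\square n}$ is built from the maps $f^{\square(n-r)}\square g^{\square r}$, induced from $\Sigma_{n-r}\times\Sigma_r$ to $\Sigma_n$, in the order $r=0,\dots,n$. Hence, if $f$ is built from a class $I$, then $f^{\square n}$ is built from maps
$$f_1^{\square n_1}\square\cdots\square f_r^{\square n_r},\qquad f_i\in I,$$
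induced from $\Sigma_{n_1}\times\dots\times\Sigma_{n_r}$ to $\Sigma_n$. See [GG] and [HHR, §A.3].
* **(F2)** Let $A$ be an algebra over an operad $Q$, possibly coloured. Its enveloping operad $Q_A$ satisfies $Q_A(0)=A$, and $Q_A=Q$ if $A$ is initial. Let $B$ be a pushout of $A$ along the free algebra map on $f$. Then $Q_A(m)\to Q_B(m)$ is built from the maps $Q_A(m+n)\otimes_{\Sigma_n}f^{\square n}$ with $n\geq1$. See [HH, §5] and [PS].

**Lemma 2.1.** *Let $\mathcal D_\bullet$ be a simplicial ∞-category under a fixed space $S$, with each $S\to\mathcal D_k$ essentially surjective. Then $S\to|\mathcal D_\bullet|$ is essentially surjective, and $|\mathcal D_\bullet|(x,y)\simeq|\mathcal D_\bullet(x,y)|$ for $x,y\in S$.*

*Proof.* The simplicial space
$$[n]\mapsto \mathrm{Map}([n],\mathcal D_k)\times_{(\mathcal D_k^\simeq)^{n+1}}S^{n+1}$$
is a Segal space with completion $\mathcal D_k$. Its realization in $k$ is again a Segal space, since realizations commute with fibre products over $S$. Completion preserves colimits, and the map to the completion is fully faithful and essentially surjective [Re]. ∎

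An *algebra for an endofunctor* $P$ is an object $A$ with a map $PA\to A$. The next lemma is a form of Adámek's construction of free algebras; compare [GHK].

**Lemma 2.2.** *Let $(A,\alpha)$ be a $P$-algebra in an ∞-category with countable coproducts, and suppose $A=\coprod_{m\ge0}A_m$. Assume that*

1. *$\alpha$ identifies $PA$ with the summand $\coprod_{m\geq1}A_m$;*
2. *for $m\ge1$, the resulting map $A_m\to PA$ factors through $P(\coprod_{l<m}A_l)$.*

*Then $A$ is the free $P$-algebra on $A_0$.*

*Proof.* Let $(B,\beta)$ be a $P$-algebra, and put $M_m=\mathrm{Map}(A_m,B)$. The space of algebra maps $A\to B$ is the equalizer of the two maps
$$\prod_{m\ge0}M_m\rightrightarrows\prod_{m\ge1}M_m$$
given by $h\mapsto h\alpha$ and $h\mapsto\beta\circ Ph$. The $m$-th component of the first is the projection. The $m$-th component $\phi_m$ of the second factors through $\prod_{l<m}M_l$.

The equalizer is therefore the limit of a tower starting with $M_0$. Its $m$-th stage adds a point $h_m\in M_m$ and a path from $h_m$ to $\phi_m(h_0,\dots,h_{m-1})$. This is a contractible choice, so the limit is $M_0$. ∎

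**Lemma 2.3.** *Let $\mathcal C$ be presentable, and let $T_\bullet\to T$ be an augmented simplicial monad on $\mathcal C$. Suppose that each $T_k$ preserves realizations and that $|T_\bullet X|\simeq TX$ for all $X$. Then the ∞-categories of algebras satisfy $\mathcal C^T\simeq\lim\mathcal C^{T_\bullet}$.*

*Proof.* Since $\Delta^{op}$ is sifted, $|T_\bullet^{\circ m}|\simeq T^{\circ m}$ for all $m\ge0$. Monads are sections of the cocartesian fibration that encodes composition in $\mathrm{Fun}(\mathcal C,\mathcal C)$. Our diagram of sections is a colimit in every fibre, and these colimits are preserved by all pushforwards. So $T$ is the colimit of $T_\bullet$ in monads, by [Sh, Theorem 4.16(5)] with trivial base.

For $f\colon[n]\to\mathcal C$, the right Kan extension $\mathrm{Ran}_ff$ is an endomorphism object of $f$. By [HA, §4.7.1], the space of lifts of $f$ to $\mathcal C^T$ is the space of monad maps $T\to\mathrm{Ran}_ff$. It is therefore the limit of the spaces of lifts to $\mathcal C^{T_k}$. As this holds for all $n$ and $f$, the lemma follows. ∎

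**Lemma 2.4.** *Let $Q$ be an ordinary coloured topological operad. Fix a set of pairs $(q,\Lambda)$, where $q$ is a colour and $\Lambda$ is a compact Lie group acting on $q$ through unary operations. Then $Q$-algebras in spaces have a topological model structure whose weak equivalences and fibrations are detected by the functors $A\mapsto A(q)^\Lambda$. On localizations, these functors preserve realizations.*

*Proof.* Let $F_{q,\Lambda}$ be the left adjoint of $A\mapsto A(q)^\Lambda$. Let $i$ be $S^{m-1}\to D^m$ or $D^m\to D^m\times[0,1]$, and let $A\to B$ be a pushout of $F_{q,\Lambda}(i)$.

Adjoin to $Q$ a colour $q'$ and a universal $\Lambda$-invariant operation $q'\to q$. The pushout then becomes a free attachment of $i$ at the colour $q'$. By (F2), each $A(r)\to B(r)$ is built from maps $Y_n(r)\times_{\Sigma_n}i^{\square n}$, where the unary operations of $r$ act on $Y_n(r)$. As $i^{\square n}$ is a $\Sigma_n$-equivariant closed Hurewicz cofibration, $A\to B$ induces closed Hurewicz cofibrations on all the chosen fixed point spaces.

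So the small object argument applies. Every object $A$ is fibrant and has the path object $A^{[0,1]}$, and Quillen's path object argument gives the model structure.

Geometric realization of spaces preserves finite products, so geometric realizations of algebras are computed on underlying spaces. They commute with fixed points. If $A_\bullet$ is Reedy cofibrant, then $A_\bullet(q)^\Lambda$ is good by the above. Now apply (H). ∎

## 3. $G$-∞-operads

A *cover* is a $G$-map that is a covering map with finite, possibly empty, fibres. Let $\mathbb F\subset\mathcal S_G$ be the full subcategory of finite disjoint unions of orbits.

Covers are stable under pullback in $\mathbb F$. So there is an ∞-category $\mathbb B$ with the same objects, whose morphisms are the spans $X\leftarrow Z\to Y$ with $Z\to Y$ a cover [Ba1]. The covers of $Y$ form an ordinary groupoid $\mathrm{Cov}(Y)$, and
$$\mathbb B(X,Y)\simeq\operatorname*{colim}_{Z\in \mathrm{Cov}(Y)}\mathrm{Map}^G(Z,X).\tag{3.1}$$
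Disjoint unions are products in $\mathbb B$. A span is *backward* if $Z\to Y$ is an isomorphism.

**Definition 3.1.** A *$G$-∞-operad* is a functor $\mathcal O\to\mathbb B$ with the following properties.

1. Backward spans have cocartesian lifts. These lifts are called *inert*.
2. For each finite decomposition $Y=\coprod Y_i$, inert transport gives an equivalence $\mathcal O_Y\simeq\prod\mathcal O_{Y_i}$.
3. For $y\in\mathcal O_Y$, the inert maps $y\to y_i$ exhibit $y$ as a product in $\mathcal O$.

Maps of $G$-∞-operads are functors over $\mathbb B$ that preserve inert morphisms. They span a full subcategory $\mathrm{Alg}_{\mathcal O}(\mathcal P)\subset\mathrm{Fun}_{/\mathbb B}(\mathcal O,\mathcal P)$. Small $G$-∞-operads form the ∞-category $\mathrm{Op}_G$.

This is the definition by spans used in [BHS, LLP, St]. For finite $G$, it is equivalent to that of Nardin–Shah, by pullback to their category of finite pointed $G$-sets [BHS, §5.2].

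A *$G$-symmetric monoidal ∞-category* is a functor $\mathbb B\to\mathrm{Cat}_\infty$ that preserves finite products. Its cocartesian fibration is a $G$-∞-operad.

### Fixing the colours

A *colour space* $C$ is a disjoint union of $G$-orbits. For finite $G$, this is just a $G$-set. Put $\mathcal I_C=(\mathbb F_{/C})^{op}$. We write its objects as $x=(X\to C)$, $y=(Y\to C)$, and so on. By (T), its mapping spaces are the spaces of $G$-maps that commute strictly with the maps to $C$.

The category $\mathcal I_C$ is a $G$-∞-operad in which every morphism is inert. For any $\mathcal O$, the inert morphisms form the left fibration over $\mathbb F^{op}$ classified by $X\mapsto\mathcal O_X^\simeq$. So a map $\mathcal I_C\to\mathcal O$ is the same as a map from $C$ to the $G$-space
$$\mathrm{col}\,\mathcal O\colon\ G/H\mapsto\mathcal O_{G/H}^\simeq.$$
We call $\mathcal I_C\to\mathcal O$ a *pinning* if it is essentially surjective. Equivalently, $C\to\mathrm{col}\,\mathcal O$ is surjective on $\pi_0$ of all fixed point spaces. Let $\mathrm{Op}_{G,C}$ be the ∞-category of $G$-∞-operads with a pinning by $C$.

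A *corolla* $j$ consists of objects $s=(S\to C)$ and $t=(T\to C)$ of $\mathcal I_C$, with $T$ an orbit, and a cover $p\colon S\to T$. The map $p$ need not commute with the colourings. Let $J$ be a set of representatives for the isomorphism classes of corollas.

For $\mathcal O\in\mathrm{Op}_{G,C}$, let $\mathcal O(j)$ be the fibre of $\mathcal O(s,t)\to\mathbb B(S,T)$ over the span $S=S\to T$. These spaces of operations define a functor
$$U\colon\mathrm{Op}_{G,C}\to\mathcal S^J.$$

**Lemma 3.2.** *The functor $U$ is conservative. The ∞-category $\mathrm{Op}_{G,C}$ has realizations, and $U$ preserves them. For every $G$-∞-operad $\mathcal P$,*
$$\mathrm{Alg}_{|\mathcal O_\bullet|}(\mathcal P)\simeq\lim\mathrm{Alg}_{\mathcal O_\bullet}(\mathcal P).$$

*Proof.* By conditions (1) and (3), the fibre of $\mathcal O(x,y)$ over a span $X\leftarrow Z\to Y$ is
$$\prod_{\text{orbits }T\subset Y}\mathcal O(Z\times_YT\to T),\tag{3.2}$$
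with colours pulled back from $x$ and $y$. So a map inverted by $U$ is fully faithful. It is essentially surjective because it respects the pinnings.

Consider a factorization $\mathcal I_C\to\mathcal O\to\mathbb B$ whose first functor is essentially surjective. It is a pinned operad if and only if the first functor preserves finite products and sends every morphism to a cocartesian one. Indeed, these properties give (1) and (3). The functor in (2) is then fully faithful by (3), and it is essentially surjective because this holds for $\mathcal I_C$.

By Lemma 2.1, both properties pass to realizations formed in $\mathrm{Cat}_\infty$. For the first, use that realizations of spaces commute with finite products. For the second, use that they commute with pullback along a fixed map $\mathbb B(X',Y)\to\mathbb B(X,Y)$. The same argument shows that the spaces $\mathcal O(j)$ commute with these realizations.

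Finally, every inert morphism of a pinned operad is equivalent to one from $\mathcal I_C$. So a functor $\mathcal O\to\mathcal P$ over $\mathbb B$ is a map of operads exactly when its restriction to $\mathcal I_C$ is one. This gives the last assertion, and shows that the realizations above are colimits in $\mathrm{Op}_{G,C}$. ∎

## 4. Topological $G$-operads and the nerve

A *topological $G$-operad* $O$ with colour space $C$ consists of:

* $G\times\Sigma_n$-spaces $O(n)$ for $n\ge0$, with equivariant maps $O(n)\to C^n\times C$ recording the input and output colours;
* a unit $C\to O(1)$, and compositions $\circ_i$ defined when the colours match.

The structure maps are continuous and $G$-equivariant, and they satisfy the operad axioms. These objects form a category $\mathrm{TOp}$. Let $\mathrm{TOp}_C$ be the subcategory of operads with colour space $C$ and maps that fix the colours.

For $C=*$, these are the classical $G$-operads. For finite $G$, the category $\mathrm{TOp}$ consists of the $G$-objects in coloured topological operads. A map in $\mathrm{TOp}_C$ is a *graph equivalence* if it is one in each arity.

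Let $p\colon Z\to Y$ be a cover, with $Z$ and $Y$ coloured by $G$-maps to $C$. A *label* on $p$ is a continuous equivariant family of operations $(\omega_v)_{v\in Y}$. The inputs of $\omega_v$ are indexed by $p^{-1}(v)$, and its colours must agree with those of $p^{-1}(v)$ and $v$. Labels can be pulled back and composed.

For a corolla $j$, let $O(j)$ be its space of labels. Choose a base point of $T$ with stabilizer $H$, and number its fibre. This gives a graph subgroup $\Gamma_j$ and a point $b_j\in(C^{n+1})^{\Gamma_j}$. Then $O(j)$ is the fibre over $b_j$ of
$$O(n)^{\Gamma_j}\to(C^{n+1})^{\Gamma_j}.\tag{4.1}$$
Every graph subgroup, together with any of its fixed points in $C^{n+1}$, arises from a corolla in this way.

### The nerve

Let $\mathbb F_k$ be the ordinary category with the objects of $\mathbb F$, whose morphisms are the $G$-maps $X\times\Delta^k\to Y\times\Delta^k$ over $\Delta^k$. Thus $\mathbb F=|\mathbb F_\bullet|$.

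By unique path lifting, the groupoid of covers of $Y\times\Delta^k$ is equivalent to $\mathrm{Cov}(Y)$. So covers have pullbacks in $\mathbb F_k$, and we can form the quasicategory $\mathbb B_k$ of spans in $\mathbb F_k$ whose forward leg is a cover. By Lemma 2.1 and (3.1), the natural functor $|\mathbb B_\bullet|\to\mathbb B$ is an equivalence. For finite $G$, the simplicial object $\mathbb B_\bullet$ is constant.

Define a simplicial set $N_kO$ as follows. An $m$-simplex consists of:

* an $m$-simplex of $\mathbb B_k$, with vertices $X_0,\dots,X_m$;
* a $G$-map $X_a\to C$ for each $a$;
* for $a\le b$, a label $\omega_{ab}$ on the forward leg of the span from $X_a\times\Delta^k$ to $X_b\times\Delta^k$, with input colours from $X_a$ and output colours from $X_b$.

We require that $\omega_{aa}$ is the unit, and that $\omega_{ac}$ is the composite of $\omega_{bc}$ with the pullback of $\omega_{ab}$. By the operad axioms, inner horns lift uniquely along $N_kO\to\mathbb B_k$. So $N_kO$ is a quasicategory, strictly functorial in $[k]$ and $O$. The *nerve* of $O$ is
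$$NO=|N_\bullet O|\longrightarrow\mathbb B.$$

For finite $G$, pulling $N_\bullet O$ back to finite pointed $G$-sets gives Bonventre's simplicial category of operators. Under the equivalence of [BHS], therefore, $NO$ is the nerve of [Bo].

The nerve of the initial object of $\mathrm{TOp}_C$ is $\mathcal I_C$. This gives an essentially surjective functor $\mathcal I_C\to NO$.

**Proposition 4.1.** *The nerve $NO$ is a pinned $G$-∞-operad, and $NO(j)$ is naturally the homotopy fibre of (4.1) over $b_j$.*

*Proof.* For $Z\in\mathrm{Cov}(Y)$, let $O(Z;y)$ be the space of pairs consisting of a colouring of $Z$ and a label on $Z\to Y$. Lemma 2.1 gives
$$NO(x,y)\simeq\operatorname*{colim}_{Z\in\mathrm{Cov}(Y)}\ O(Z;y)\times_{\mathrm{Map}^G(Z,C)}\mathrm{Map}^G(Z,X).\tag{4.2}$$
By (T), the fibre product is a homotopy pullback.

Comparing (4.2) with (3.1), fibrewise over $\mathrm{Cov}(Y)$, shows that all morphisms of $\mathcal I_C$ become cocartesian in $NO$. The formula also takes disjoint unions in $y$ to products. By the criterion in the proof of Lemma 3.2, $NO$ is a pinned operad.

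By (4.2), $NO(j)$ is the homotopy fibre of $O(S;t)\to\mathrm{Map}^G(S,C)$. The space $O(S;t)$ is a fibre of the output map $O(n)^{\Gamma_j}\to C^H$, which is a fibration by (T). This gives the last assertion. ∎

In particular, $N$ inverts a map of $\mathrm{TOp}_C$ exactly when it is a graph equivalence.

The fibre $(NO)_{G/H}$ has the $H$-fixed colours as objects. Its mapping spaces are the homotopy fibres of $O(1)^H\to C^H\times C^H$. A map $O\to O'$ in $\mathrm{TOp}$ is a *Dwyer–Kan equivalence* if

* it induces equivalences on all homotopy fibres of the maps (4.1), and
* each $(NO)_{G/H}\to(NO')_{G/H}$ is essentially surjective.

For finite $G$, these are the weak equivalences of Bonventre–Pereira [BP2]. By (3.2), they are exactly the maps inverted by $N$.

### The model structure

**Proposition 4.2.** *There is a model structure on $\mathrm{TOp}_C$ whose weak equivalences are the graph equivalences. The functor $O\mapsto(O(j))_{j\in J}$ is right Quillen. Its derived functor is $UN$, and this functor preserves realizations.*

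*Proof.* We reduce to Lemma 2.4 by a coloured version of the semidirect product of [SW].

Write $C=\coprod_{d\in D}G/H_d$. For a signature $\underline d=(d_1,\dots,d_n;d_0)$, put
$$\widehat O(\underline d)=\{(\omega,g)\in O(n)\times G^n:\ \omega\text{ has colours }(g_1H_{d_1},\dots,g_nH_{d_n};\,eH_{d_0})\}.$$
These spaces form an ordinary $D$-coloured topological operad, with composition
$$(\omega,g)\circ_i(\omega',g')=\big(\omega\circ_ig_i\omega',\ (g_1,\dots,g_{i-1},\,g_ig'_1,\dots,g_ig'_m,\,g_{i+1},\dots,g_n)\big).$$

Let $\widehat 0$ and $\widehat 1$ be the images of the initial and terminal objects of $\mathrm{TOp}_C$. The operad $\widehat 0$ consists of the groups $H_d$ in arity one, and $\widehat 1(\underline d)=G^n$. Let $\mathcal A$ be the category of $D$-coloured topological operads under $\widehat 0$.

Then $O\mapsto\widehat O$ is an equivalence $\mathrm{TOp}_C\simeq\mathcal A_{/\widehat 1}$. Its inverse sends $R$ to the operad with
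$$O(n)=\coprod_{\underline d}\ G\times_{H_{d_0}}\Big(R(\underline d)\big/\textstyle\prod_{i\ge1}H_{d_i}\Big).$$
Here composition is $[a,r]\circ_i[ag_i,r']=[a,r\circ_ir']$, where $g\in G^n$ is the image of $r$. The two constructions are inverse by descent along the principal bundles $G\to G/H_d$.

Given a corolla $j$, choose the base point of $T$ to have colour $eH_{d_0}$. Choose $g\in G^n$ such that the inputs have colours $g_iH_{d_i}$. Let $\Sigma_{\underline d}\le\Sigma_n$ be the stabilizer of $\underline d$. The group
$$H_{d_0}\times\Big(\big(\textstyle\prod_{i\geq1}H_{d_i}\big)\rtimes\Sigma_{\underline d}\Big)$$
acts naturally on $R(\underline d)$ for $R\in\mathcal A$. Since $\prod_{i\ge1} H_{d_i}$ acts freely on $G^n$, the subgroup $\Gamma_j\le H_{d_0}\times\Sigma_{\underline d}$ has a unique lift $\Lambda_j$ that fixes $g$. We obtain a pullback square
$$\begin{array}{ccc}\widehat O(\underline d)^{\Lambda_j}&\longrightarrow&O(n)^{\Gamma_j}\\ \downarrow&&\downarrow\\ (G^n)^{\Lambda_j}&\longrightarrow&(C^{n+1})^{\Gamma_j}.\end{array}$$
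It is a homotopy pullback, because $O(n)^{\Gamma_j}\to C^H$ and $(G^n)^{\Lambda_j}\to(C^n)^{\Gamma_j}$ are fibrations by (T). So the left map has fibre $O(j)$ and homotopy fibre $NO(j)$ over $g$.

The category $\mathcal A$ is the category of algebras over a topological operad whose colours are the signatures. Apply Lemma 2.4 to the pairs $(\underline d,\Lambda_j)$, and take the slice model structure over $\widehat 1$.

The squares show that its weak equivalences are the graph equivalences, that $O\mapsto O(j)$ is right Quillen, and that $O(j)\simeq NO(j)$ for fibrant $O$. The last assertion follows from Lemma 2.4, since homotopy fibres over a fixed base commute with colimits. ∎

## 5. The nerve of a free operad is free

Let $K=(K_j)_{j\in J}$ be a family of CW complexes. Let $F=F(K)\in\mathrm{TOp}_C$ be the operad freely generated by maps $K_j\to F(j)$. It is the free operad on the collection
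$$E(n)=\coprod_{j\text{ of arity }n}(G\times\Sigma_n)/\Gamma_j\times K_j,$$
which maps to $C^{n+1}$ by the points $b_j$.

A point of $F(n)$ is a rooted tree with $n$ numbered leaves, with edges coloured by points of $C$ and vertices compatibly labelled by points of $E$. The symmetric groups act freely on $E$. By induction from the root, a tree with labelled vertices has no nontrivial automorphisms. Hence $\Sigma_n$ acts freely on the Hausdorff space $F(n)$.

The generators give functors $K_j\times\Delta^1\to NF$, which are families of morphisms $s_j\to t_j$ over $p_j$.

**Theorem 5.1.** *For every locally small $G$-∞-operad $\mathcal P$, the following square is cartesian:*
$$\begin{array}{ccc}\mathrm{Alg}_{NF}(\mathcal P)&\longrightarrow&\prod_j\mathrm{Fun}_{/\mathbb B}(K_j\times\Delta^1,\mathcal P)\\ \downarrow&&\downarrow\\ \mathrm{Alg}_{\mathcal I_C}(\mathcal P)&\longrightarrow&\prod_j\mathrm{Fun}_{/\mathbb B}(K_j\times\partial\Delta^1,\mathcal P).\end{array}$$
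*In particular, $K\to UNF$ exhibits $NF$ as the free object on $K$ in $\mathrm{Op}_{G,C}$.*

*Proof.* An equivariant operation comes with all its restrictions to subgroups. We first show that $NF$, as a category with finite products, is free on the generators together with these restrictions.

Let $\mathcal R_j$ be the opposite of the category of orbits over $T_j$. Define $\sigma_j,\tau_j\colon\mathcal R_j\to\mathcal I_C$ by
$$\sigma_j(V)=V\times_{T_j}S_j,\qquad\tau_j(V)=V,$$
coloured through $s_j$ and $t_j$ respectively. Pulling back the generating labels gives a family of natural transformations from $\sigma_j$ to $\tau_j$ in $NF$, that is, a functor
$$\mu_j\colon\mathcal R_j\times K_j\times\Delta^1\to NF.$$

Write $\mathrm{Fun}^\times$ for functors that preserve finite products. For a locally small ∞-category $\mathcal D$, define
$$\mathrm{Str}(\mathcal D)=\mathrm{Fun}^\times(\mathcal I_C,\mathcal D)\times_{\prod_j\mathrm{Fun}(\mathcal R_j\times K_j\times\partial\Delta^1,\,\mathcal D)}\prod_j\mathrm{Fun}(\mathcal R_j\times K_j\times\Delta^1,\mathcal D).$$
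We claim that the restriction functor
$$\rho_{\mathcal D}\colon\mathrm{Fun}^\times(NF,\mathcal D)\to\mathrm{Str}(\mathcal D)$$
is an equivalence.

*Step 1: the category $\mathrm{Str}(\mathcal S)$.* By Elmendorf's theorem and (T), we have $\mathrm{Fun}^\times(\mathcal I_C,\mathcal S)\simeq(\mathcal S_G)_{/C}$. A topological $G$-space $A$ over $C$ corresponds to the functor $y\mapsto\mathrm{Map}^G_C(Y,A)$.

As $G$-spaces over $T_j$, the functors $A\tau_j$ and $A\sigma_j$ are $t_j^*A$ and $p_{j*}s_j^*A$. By adjunction, $\mathrm{Str}(\mathcal S)$ is the ∞-category of algebras for the endofunctor
$$PA=\coprod_jK_j\times t_{j!}\,p_{j*}\,s_j^*A.$$
By (T), this endofunctor is modelled by the point-set functor
$$A\mapsto\coprod_n(E(n)\times_{C^n}A^n)/\Sigma_n.$$

*Step 2: corepresentable functors.* For $x\in\mathcal I_C$, put
$$\mathbb TX=\coprod_n(F(n)\times_{C^n}X^n)/\Sigma_n.$$
The quotient maps here are principal $\Sigma_n$-bundles, so $\mathbb TX$ carries a tautological labelled cover. Pulling it back identifies the set of $G$-maps $Y\times\Delta^k\to\mathbb TX$ over $C$ with the groupoid $N_kF(x,y)$. So $NF$ is the topological category with
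$$NF(x,y)=\mathrm{Map}^G_C(Y,\mathbb TX),$$
in which composition is substitution of trees.

Thus $\rho_{\mathcal S}$ sends $NF(x,-)$ to the $P$-algebra $\mathbb TX$, whose structure map grafts trees onto a new root vertex.

Decompose $\mathbb TX=\coprod_mA_m$ by height, meaning the largest number of vertices on a path from the root. Then $A_0=X$. A tree of height $m\ge1$ is uniquely a root vertex with trees of height less than $m$ attached. So Lemma 2.2 applies, and $\mathbb TX$ is the free $P$-algebra on $X$ in the ∞-category $(\mathcal S_G)_{/C}$.

*Step 3: $\rho_{\mathcal S}$ is an equivalence.* Its source and target are presentable, with limits and sifted colimits computed pointwise. Their forgetful functors to $(\mathcal S_G)_{/C}$ are conservative. So both are monadic, and both monads preserve sifted colimits.

By the Yoneda lemma, $NF(x,-)$ is the free object on $x$ in the source. By Step 2, the map of monads is an equivalence on the objects $x$. These objects generate $(\mathcal S_G)_{/C}$ under sifted colimits [HTT, §5.5.8]. Now apply (M).

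*Step 4: general $\mathcal D$.* Applying $\mathrm{Fun}(\mathcal D^{op},-)$ to $\rho_{\mathcal S}$ proves the claim for presheaves on $\mathcal D$. The Yoneda embedding preserves and reflects products, and $\mathcal I_C\to NF$ is essentially surjective. So on both sides, the $\mathcal D$-valued objects are those whose restriction to $\mathcal I_C$ takes representable values. This proves the claim.

*Step 5: maps of operads.* Apply the claim to $\mathcal P$ and to $\mathbb B$, and take fibres over the projection $NF\to\mathbb B$. Then pass to the full subcategories on which the restriction to $\mathcal I_C$ is a map of operads. Such functors automatically preserve finite products. This gives the desired cartesian square, but with $\mathcal R_j\times K_j$ in place of $K_j$.

In its right column, we may restrict to the functors that send morphisms of $\mathcal R_j$ to inert morphisms. Let $L$ be $K_j\times\Delta^1$ or $K_j\times\partial\Delta^1$. The category $\mathcal R_j$ has the initial object $T_j$, and its morphisms go to backward spans. So these functors $\mathcal R_j\times L\to\mathcal P$ are exactly the left Kan extensions from $\{T_j\}\times L$ relative to $\mathbb B$, and all such extensions exist. By [HTT, 4.3.2.15], restriction to $\{T_j\}\times L$ is an equivalence on them. This gives the stated square.

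For the last assertion, take vertical fibres over a pinning of $\mathcal P$. We obtain
$$\mathrm{Map}_{\mathrm{Op}_{G,C}}(NF,\mathcal P)\simeq\prod_j\mathrm{Map}(K_j,\mathcal P(j)).\qquad ∎$$

## 6. Proof of Theorem A

**Fixed colours.** Let $W$ denote the graph equivalences. By Propositions 4.1 and 4.2, the functor
$$UN\colon\mathrm{TOp}_C[W^{-1}]\to\mathcal S^J$$
is conservative, preserves realizations, and has the left adjoint $K\mapsto F(K)$. By Lemma 3.2 and Theorem 5.1, the functor $U$ is conservative, preserves realizations, and has the left adjoint $K\mapsto NF(K)$. So both are monadic, and $N$ preserves free objects. By (M),
$$\mathrm{TOp}_C[W^{-1}]\simeq\mathrm{Op}_{G,C}.\tag{6.1}$$

**Varying colours.** Let $\mathrm{Col}$ be the ordinary category of colour spaces. Let $\mathcal E$ be the ∞-category of triples consisting of $C\in\mathrm{Col}$, $\mathcal O\in\mathrm{Op}_G$, and a pinning $C\to\mathrm{col}\,\mathcal O$. The nerve lifts to a functor $\mathrm{TOp}\to\mathcal E$ over $\mathrm{Col}$.

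Both projections to $\mathrm{Col}$ are cartesian fibrations. For $f\colon C'\to C$, the pullback of a topological operad is given by
$$f^*O(n)=O(n)\times_{C^{n+1}}C'^{\,n+1}.$$
The pullback of a pinned operad is its full subcategory on the image of $\mathcal I_{C'}$.

By (T), the maps $(C'^{\,n+1})^\Gamma\to(C^{n+1})^\Gamma$ are fibrations. So $f^*$ preserves graph equivalences, and $Nf^*O\to NO$ is fully faithful. Thus $N$ preserves cartesian morphisms.

Localizing a cartesian fibration at a class of fibrewise maps that is stable under pullback gives the cartesian fibration of the localized fibres [Hi, Proposition 2.1.4]. Hence (6.1) implies
$$\mathrm{TOp}[W^{-1}]\simeq\mathcal E.$$

**Forgetting the pinning.** It remains to show that $\mathcal E\to\mathrm{Op}_G$ is the localization at the class $V$ of maps that it inverts.

By [MG, Theorem 3.8], $\mathcal E[V^{-1}]$ is presented by the simplicial space whose $n$-th term is the classifying space of $\mathrm{Fun}([n],\mathcal E)^V$. Here the morphisms are the natural transformations with components in $V$. It therefore suffices to show that
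$$\mathrm{Fun}([n],\mathcal E)^V\to\mathrm{Fun}([n],\mathrm{Op}_G)^\simeq$$
has weakly contractible fibres.

The fibre over $\mathcal O_0\to\dots\to\mathcal O_n$ is the ∞-category of sequences $C_0\to\dots\to C_n$ of colour spaces with coherently compatible pinnings $C_i\to\mathrm{col}\,\mathcal O_i$.

This fibre is nonempty. To see this, choose pinnings $D_i\to\mathrm{col}\,\mathcal O_i$, using one orbit for each component of each fixed point space, and put $C_i=D_0\sqcup\dots\sqcup D_i$. The fibre also has binary coproducts, given by disjoint union. For any object $c$, the transformations $x\to x\sqcup c\leftarrow c$ then contract its classifying space.

So $N\colon\mathrm{TOp}\to\mathrm{Op}_G$ is a composite of localizations. It is therefore the localization at the maps it inverts, which are the Dwyer–Kan equivalences. ∎

## 7. Norms and strict algebras

Let $(\mathcal M,\otimes)$ be either spaces or orthogonal spectra. For a compact Lie group $L$, let $\mathcal M^L$ be the category of objects with a continuous $L$-action. For spaces we use the usual genuine model structure. For spectra we use the stable model structure of [DHLPS, §1.2]. Write $\mathcal M_L$ for the localization.

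We recall the generators. Let $i_m\colon S^{m-1}\to D^m$ be the inclusion. For $K\le L$ and $K$-representations $V$ and $W$, let $F_V$ be the free spectrum at level $V$. Let $c_{V,W}$ be the mapping cylinder inclusion of the stable equivalence
$$\lambda_{V,W}\colon F_{V\oplus W}\wedge S^W\to F_V.$$
The generating cofibrations and acyclic cofibrations are, respectively,
$$i_m\otimes\mathrm{Ind}_K^LF_V\qquad\text{and}\qquad i_m\,\square\,\mathrm{Ind}_K^Lc_{V,W}.$$
For spaces, take only $V=W=0$, with $F_0$ a point.

We use two facts from [DHLPS, §§1.1–1.3] and [Sch, Chapter 3].

* **(S1)** Restriction along a homomorphism and induction from a subgroup are left Quillen, and $\otimes$ is a left Quillen bifunctor.
* **(S2)** Restriction to a subgroup, induction, and tensoring with a cofibrant object preserve all weak equivalences.

### Derived norms

**Lemma 7.1.** *If $f$ is a cofibration, or an acyclic cofibration, in $\mathcal M^L$, then so is $f^{\square n}$ in $\mathcal M^{\Sigma_n\wr L}$. The functor $X\mapsto X^{\otimes n}$ preserves cofibrant objects and weak equivalences between them.*

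*Proof.* By (F1) and (S1), it suffices to prove the first statement for generators. The map $i_m^{\square n}$ is a cofibration of $\Sigma_n$-spaces, and
$$(\mathrm{Ind}_K^LX)^{\otimes n}\cong\mathrm{Ind}_{\Sigma_n\wr K}^{\Sigma_n\wr L}X^{\otimes n},\qquad F_V^{\otimes n}\cong F_{V^n}.$$
This settles the case of cofibrations.

For acyclic cofibrations, it remains to show that $c^{\square n}$ is a weak equivalence, where $c=c_{V,W}\colon A\to B$. The map $c^{\otimes n}$ is one, because it is homotopy equivalent to $\lambda_{V,W}^{\otimes n}\cong\lambda_{V^n,W^n}$. By (F1), $c^{\otimes n}$ factors as a map built from inductions of
$$A^{\otimes(n-r)}\otimes c^{\square r},\qquad0<r<n,$$
followed by $c^{\square n}$. The first factor is acyclic by induction on $n$. So $c^{\square n}$ is acyclic.

The same factorization now shows that $f^{\otimes n}$ is a weak equivalence for every acyclic cofibration $f$ between cofibrant objects. Ken Brown's lemma finishes the proof. ∎

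Let $(E_s)_{s\in S}$ be an $H$-equivariant family indexed by a finite $H$-set. Its indexed tensor product $\bigotimes_sE_s$ is a tensor product, over the orbits $H/K\subset S$, of restrictions of tensor powers along $H\to\Sigma_{[H:K]}\wr K$. By Lemma 7.1, indexed tensor products preserve cofibrant objects and weak equivalences between them.

We make these functors coherent by taking a nerve. Let $\mathbf M$ be the large topological $G$-operad with one orbit of colours $G/H$ for each pair $(H,E)$, where $H\le G$ and $E\in\mathcal M^H$ is cofibrant. Its operations are
$$\mathbf M(n)=\coprod\ G^{n+1}\times_{H_1\times\dots\times H_n\times H_0}\mathrm{Map}(E_1\otimes\dots\otimes E_n,E_0).$$
Here $\mathrm{Map}$ denotes all maps, and $G$ acts diagonally on $G^{n+1}$. To compose, choose representatives with the same group element at the matching colours, and compose the maps.

The map recording the colours is equivariant for $(\Sigma_n\wr G)\times G$. So (4.1) is a fibration by (T). For a corolla $j$ with target $G/H$, this gives
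$$N\mathbf M(j)\simeq\mathbf M(j)=\mathrm{Map}^H\Big(\bigotimes_sE_s,\,E_0\Big).$$
By (3.2) and associativity of $\otimes$, the identity maps of indexed tensor products label cocartesian lifts of covers. So $N\mathbf M$ is a $G$-symmetric monoidal ∞-category. Its value at $G/H$ is the topological category of cofibrant $H$-objects. Its transport functors are restriction and indexed tensor product.

These functors preserve weak equivalences, and localization preserves finite products. Localizing each value therefore gives a $G$-symmetric monoidal ∞-category $\underline{\mathcal M}$ with value $\mathcal M_H$ at $G/H$, together with a map $N\mathbf M\to\underline{\mathcal M}$. For spectra, this defines $\underline{\mathrm{Sp}}$.

For finite $G$, localizing the unenriched version $N_0\mathbf M$ gives the same result. This is the usual construction by deriving the Hill–Hopkins–Ravenel norms.

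### Strict algebras

For algebras in spectra we use the positive stable model structure on $\mathcal M^G$ [MM, III.5]. It has the same weak equivalences. Its generating cofibrations are the maps $i_m\otimes G/K\otimes F_V$, where $V$ is a $G$-representation with $V^G\ne0$. Positive cofibrations are cofibrations. For spaces, the word "positive" imposes no extra condition.

An *h-cofibration* is a map with the equivariant homotopy extension property. Recall that h-cofibrations of spectra give long exact sequences of homotopy groups, and that homotopy groups commute with their transfinite composites.

**Lemma 7.2.** *Let $Z$ be a positive cofibrant $G$-spectrum. The functor*
$$Y\mapsto Y\wedge_{\Sigma_n}Z^{\wedge n},$$
*defined on all $G\times\Sigma_n$-spectra, inverts the maps that are stable equivalences on every graph subgroup. If $Z\simeq*$ and $n\geq1$, its values are weakly contractible.*

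*Proof.* Let $E$ be the universal $G\times\Sigma_n$-CW complex for the family of graph subgroups. We first show that
$$(E_+\wedge Y)\wedge_{\Sigma_n}Z^{\wedge n}\to Y\wedge_{\Sigma_n}Z^{\wedge n}\tag{7.1}$$
is a stable equivalence.

We may assume that $Z$ is a cell complex. By (F1), $Z^{\wedge n}$ is filtered by h-cofibrations with quotients $\mathrm{Ind}_\Sigma^{\Sigma_n}(F_V\wedge B)$. Here $\Sigma=\prod\Sigma_{n_i}$, $B$ is a based $G\times\Sigma$-space, and $V=\bigoplus V_i^{n_i}$ with all $V_i\neq0$. Absorbing $B$ into $Y$, we are reduced to the map
$$(E_+\wedge Y\wedge F_V)/\Sigma\to(Y\wedge F_V)/\Sigma.$$

Let $W$ be a $G$-representation, and let $M$ be the manifold of linear isometric embeddings $\phi\colon V\to W$. The space $(Y\wedge F_V)(W)$ is obtained from the bundle over $M$ with fibres $Y(W-\phi V)$ by collapsing the section of base points.

Since $\Sigma$ acts faithfully on $V$, it acts freely on $M$. So $M$ is a $G\times\Sigma$-CW complex whose isotropy groups are graph subgroups. Hence $E\times M\to M$ is an equivariant fibre homotopy equivalence. The map in question is therefore a $G$-homotopy equivalence at each level. This proves that (7.1) is a stable equivalence.

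The cells of $E$ filter the source of (7.1). The quotients are wedges of suspensions of $\mathrm{Ind}_\Gamma^G(Y\wedge Z^{\wedge n})$, for graph subgroups $\Gamma$. Both assertions now follow from (S2) and Lemma 7.1. ∎

Call a one-coloured operad $O$ *cellular* if each $O(n)$ is a $\Sigma_n$-free $G\times\Sigma_n$-cell complex.

**Proposition 7.3.** *Let $O$ be a one-coloured topological $G$-operad.*

1. *The positive model structure transfers to $O$-algebras in $\mathcal M^G$. Write $\mathcal A_O$ for the localization.*
2. *The forgetful functor $\mathcal A_O\to\mathcal M_G$ is monadic and preserves realizations. On positive cofibrant $X$, its monad is*
$$T_OX=\coprod_nO(n)\otimes_{\Sigma_n}X^{\otimes n}.$$
3. *If $O$ is cellular, then cofibrant algebras have cofibrant underlying objects.*

*Proof.* (1) For spaces, apply Lemma 2.4 to $\widehat O$ and the subgroups of $G$.

For spectra, let $f$ be a generating positive cofibration or acyclic cofibration, with cofibre $Z$. By (F2) and Lemma 7.1, a pushout $A\to B$ of the free algebra map on $f$ is a composite of h-cofibrations with cofibres $O_A(n)\wedge_{\Sigma_n}Z^{\wedge n}$. So the small object argument applies. If $f$ is acyclic, these cofibres are weakly contractible by Lemma 7.2. Hence the model structure transfers.

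(2) and (3). Let $A$ be a cell algebra and $A\to B$ a relative cell algebra. We claim that, for all $m$, the maps $\emptyset\to O_A(m)$ and $O_A(m)\to O_B(m)$ are built from maps
$$O(m+n)\otimes_\Sigma g,\qquad g=f_1^{\square n_1}\square\cdots\square f_r^{\square n_r}.\tag{7.2}$$
Here $\emptyset$ is the initial object, $r\geq0$, $n=\sum n_i$, $\Sigma=\prod\Sigma_{n_i}$, and the $f_i$ are generating positive cofibrations.

The claim follows by transfinite induction from (F2). Indeed, a decomposition of $O_A(m+l)$ into the cells (7.2) gives one of $O_A(m+l)\otimes_{\Sigma_l}f^{\square l}$, with one more factor in each $g$.

Now take $m=0$. By Lemma 7.1, $g$ is a cofibration in $\mathcal M^{G\times\Sigma}$. If $O$ is cellular, then (7.2) is built from maps $i_k\,\square\,\mathrm{Ind}_\Gamma^Gg$, with $\Gamma$ a graph subgroup. These are cofibrations, which proves (3).

For general $O$, each level of $g$ is a retract of a relative equivariant cell complex of spaces, by (T). So each level of (7.2) is an unbased closed Hurewicz $G$-cofibration. Passing to retracts, the same holds for every cofibration between cofibrant algebras.

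Thus a Reedy cofibrant simplicial algebra gives a good simplicial space on all fixed points at all levels. Geometric realization is strong monoidal, so it is computed on underlying objects. By (H), the forgetful functor preserves realizations. It is conservative and has the derived free functor as left adjoint. Hence (2) follows from (M). ∎

## 8. Proofs of Theorem B and Corollary C

In this section $C=*$. So $\mathcal I_C=\mathbb F^{op}$ has an initial object, and $\mathrm{Alg}_{\mathcal I_C}(\underline{\mathcal M})\simeq\mathcal M_G$. The resulting forgetful functor $\mathrm{Alg}_{NO}(\underline{\mathcal M})\to\mathcal M_G$ is conservative, because the pinning is essentially surjective.

**The comparison functor.** An $O$-algebra $A$ with cofibrant underlying object is a map $O\to\mathbf M$ that sends the colour to $(G,A)$. Write $\omega_A$ for the image of a label $\omega$.

For a diagram of such algebras indexed by a category $\mathcal J$, define
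$$N_kO\times\mathcal J\to N_k\mathbf M$$
by sending a label $\omega$ and a morphism $u\colon A\to B$ to the label $u\circ\omega_A$. Realize in $k$ and compose with $N\mathbf M\to\underline{\mathcal M}$. This gives a functor from algebras with cofibrant underlying object to $\mathrm{Alg}_{NO}(\underline{\mathcal M})$.

This functor is natural in $O$ and commutes with the forgetful functors, so it inverts weak equivalences. For cellular $O$, Proposition 7.3(3) and functorial cofibrant replacement show that its source localizes to $\mathcal A_O$. We obtain a functor
$$\Phi_O\colon\mathcal A_O\to\mathrm{Alg}_{NO}(\underline{\mathcal M})$$
over $\mathcal M_G$, natural in cellular $O$.

**Free operads.** Let $F=F(K)$, where the $K_j$ are geometric realizations of simplicial sets. Each summand of $F(n)$ is induced from the automorphism group of a tree. The space being induced is the product of a compact smooth equivariant manifold and the realization of an equivariant simplicial set. So $F$ is cellular by (T).

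Write $T_j=G/H_j$, and let $n_j$ be the arity of $j$. Since $\underline{\mathcal M}\to\mathbb B$ is cocartesian, a morphism $A(s_j)\to A(t_j)$ over $p_j$ is the same as a map $A^{\otimes n_j}\to A$ in $\mathcal M_{H_j}$. Here $H_j$ acts on the tensor power through $\Gamma_j$. So Theorem 5.1 identifies $\mathrm{Alg}_{NF}(\underline{\mathcal M})$ with the algebras for the endofunctor of $\mathcal M_G$ given on cofibrant objects by
$$PA=\coprod_jK_j\otimes\mathrm{Ind}_{H_j}^GA^{\otimes n_j}.$$
Under this identification, $\Phi_F$ sends a strict algebra $A$ to its structure map $PA\to A$.

Let $X$ be positive cofibrant. Decompose the free algebra $T_FX$ as $\coprod_mA_m$ by the height of trees. The summands are cofibrant, so this is a coproduct in $\mathcal M_G$, and the point-set formula computes $P$ on all its partial sums. As in §5, removing the root vertex verifies the hypotheses of Lemma 2.2. Thus $\Phi_F(T_FX)$ is the free $P$-algebra on $X$.

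The forgetful functor from $P$-algebras therefore has a left adjoint. It is conservative. It creates colimits of simplicial objects that it splits, because every endofunctor preserves split colimits. So it is monadic. Since $\Phi_F$ preserves free objects, it is an equivalence by (M).

**General operads.** Consider the adjunction between $J$-indexed families of simplicial sets and $\mathrm{TOp}_*$ whose right adjoint is $O\mapsto(\mathrm{Sing}\,O(j))_j$. Let $O_\bullet\to O$ be its comonad resolution. Each $O_k$ is a free operad of the kind just treated.

The augmented simplicial objects $\mathrm{Sing}\,O_\bullet(j)\to\mathrm{Sing}\,O(j)$ are split. This has two consequences.

First, $|NO_\bullet|\simeq NO$, by Proposition 4.1 and Lemma 3.2.

Second, the map $\|O_\bullet(n)\|\to O(n)$ from the fat realization is a graph equivalence. For positive cofibrant $X$, it follows that
$$\|T_{O_\bullet}X\|=\coprod_n\|O_\bullet(n)\|\otimes_{\Sigma_n}X^{\otimes n}\longrightarrow T_OX$$
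is a weak equivalence. For spectra, this is Lemma 7.2. For spaces, the hypothesis on $O$ makes $\|O_\bullet(n)\|\to O(n)$ an equivariant homotopy equivalence. Each $T_{O_k}X$ is cofibrant, so the source is the realization of $T_{O_\bullet}X$ in $\mathcal M_G$.

By Proposition 7.3, the monads $T_{O_k}$ preserve realizations. Applying in turn Lemma 2.3, the free case, and Lemma 3.2, we obtain
$$\mathcal A_O\ \simeq\ \lim_k\mathcal A_{O_k}\ \simeq\ \lim_k\mathrm{Alg}_{NO_k}(\underline{\mathcal M})\ \simeq\ \mathrm{Alg}_{NO}(\underline{\mathcal M}).$$
These equivalences are natural in $O$ and lie over $\mathcal M_G$. For cellular $O$, their composite is $\Phi_O$, by naturality of $\Phi$. This proves Theorem B. ∎

**Proof of Corollary C.** For finite $G$, geometric realization and the singular complex preserve finite products and fixed points. So they identify the homotopy theories of simplicial and topological $G$-operads. Part (1) now follows from Theorem A, [BP2] and [BHS, §5.2].

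The nerve of the commutative operad is $\mathbb B$. Its algebras are the sections of $\underline{\mathrm{Sp}}\to\mathbb B$ that are cocartesian over backward spans, which is the definition of normed algebras [BaH, LLP]. So (2) is a case of Theorem B.

By Proposition 4.1, the nerve of an $N_\infty$-operad is the subcategory of spans with admissible forward leg. The $G$-∞-operad $\mathbb E_V$ is the nerve of the little $V$-disks operad. So (3) is also a case of Theorem B. ∎

## References

* [BaH] T. Bachmann, M. Hoyois, *Norms in motivic homotopy theory*, Astérisque 425 (2021).
* [BHS] S. Barkan, R. Haugseng, J. Steinebrunner, *Envelopes for algebraic patterns*, arXiv:2208.07183.
* [Ba1] C. Barwick, *Spectral Mackey functors and equivariant algebraic K-theory (I)*, Adv. Math. 304 (2017).
* [Ba2] C. Barwick, *From operator categories to higher operads*, Geom. Topol. 22 (2018).
* [BLR] T. Blom, F. Loubaton, J. Ruit, *Day convolution for algebraic patterns*, arXiv:2603.29815.
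* [BlH] A. Blumberg, M. Hill, *Operadic multiplications in equivariant spectra, norms, and transfers*, Adv. Math. 285 (2015).
* [Bo] P. Bonventre, *The genuine operadic nerve*, Theory Appl. Categ. 34 (2019).
* [BP1] P. Bonventre, L. Pereira, *Genuine equivariant operads*, arXiv:1707.02226.
* [BP2] P. Bonventre, L. Pereira, *Equivariant dendroidal sets and simplicial operads*, arXiv:1911.06399.
* [CHH] H. Chu, R. Haugseng, G. Heuts, *Two models for the homotopy theory of ∞-operads*, J. Topol. 11 (2018).
* [Ci] D.-C. Cisinski, *Higher categories and homotopical algebra*, Cambridge, 2019.
* [CM] D.-C. Cisinski, I. Moerdijk, *Dendroidal sets and simplicial operads*, J. Topol. 6 (2013).
* [DHLPS] D. Degrijse, M. Hausmann, W. Lück, I. Patchkoria, S. Schwede, *Proper equivariant stable homotopy theory*, Mem. Amer. Math. Soc. 288 (2023).
* [GHK] D. Gepner, R. Haugseng, J. Kock, *∞-Operads as analytic monads*, arXiv:1712.06469.
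* [GG] S. Gorchinskiy, V. Guletskiĭ, *Symmetric powers in abstract homotopy categories*, Adv. Math. 292 (2016).
* [GW] J. Gutiérrez, D. White, *Encoding equivariant commutativity via operads*, Algebr. Geom. Topol. 18 (2018).
* [HH] J. Harper, K. Hess, *Homotopy completion and topological Quillen homology of structured ring spectra*, Geom. Topol. 17 (2013).
* [Hau] R. Haugseng, *From analytic monads to ∞-operads through Lawvere theories*, arXiv:2301.01199.
* [HeM] S. Henry, N. Meadows, *Higher theories and monads*, arXiv:2106.02706.
* [HHR] M. Hill, M. Hopkins, D. Ravenel, *On the nonexistence of elements of Kervaire invariant one*, Ann. of Math. 184 (2016).
* [HJS] K. Hilman, B. Juran, N. Stewart, *Normed idempotence of spectra and distributivity in equivariant higher algebra*, arXiv:2610.22074.
* [Hi] V. Hinich, *Dwyer–Kan localization revisited*, Homology Homotopy Appl. 18 (2016).
* [HiM] V. Hinich, I. Moerdijk, *On the equivalence of Lurie's ∞-operads and dendroidal ∞-operads*, arXiv:2206.14033.
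* [Il] S. Illman, *The equivariant triangulation theorem for actions of compact Lie groups*, Math. Ann. 262 (1983).
* [LLP] T. Lenz, S. Linskens, P. Pützstück, *Norms in equivariant homotopy theory*, arXiv:2503.02839.
* [HTT] J. Lurie, *Higher topos theory*, Princeton, 2009.
* [HA] J. Lurie, *Higher algebra*, 2017.
* [MM] M. Mandell, J. P. May, *Equivariant orthogonal spectra and S-modules*, Mem. Amer. Math. Soc. 159 (2002).
* [Ma1] G. Marc, *A higher Mackey functor description of algebras over an $N_\infty$-operad*, arXiv:2402.12447.
* [Ma2] G. Marc, *On sifted homotopy colimits of algebras over an $N_\infty$-operad*, arXiv:2604.00734.
* [MG] A. Mazel-Gee, *The universality of the Rezk nerve*, Algebr. Geom. Topol. 19 (2019).
* [NS] D. Nardin, J. Shah, *Parametrized and equivariant higher algebra*, arXiv:2203.00072.
* [PS] D. Pavlov, J. Scholbach, *Admissibility and rectification of colored symmetric operads*, J. Topol. 11 (2018).
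* [Re] C. Rezk, *A model for the homotopy theory of homotopy theory*, Trans. Amer. Math. Soc. 353 (2001).
* [SW] P. Salvatore, N. Wahl, *Framed discs operads and Batalin–Vilkovisky algebras*, Q. J. Math. 54 (2003).
* [Sch] S. Schwede, *Global homotopy theory*, Cambridge, 2018.
* [Se] G. Segal, *Categories and cohomology theories*, Topology 13 (1974).
* [Sh] J. Shah, *Parametrized higher category theory II: Universal constructions*, arXiv:2109.11954.
* [St] N. Stewart, *Equivariant operads, symmetric sequences, and Boardman–Vogt tensor products*, arXiv:2501.02129.
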